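\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Structure constants of Jack polynomials and commuting triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured in 1989 that the structure constants $\langle J_\mu J_\nu,J_\lambda\rangle$ of
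Jack symmetric functions are polynomials in $\alpha$ with nonnegative integer coefficients. We prove
that the conjecture holds for a given $\nu$ and all $\mu,\lambda$ as soon as two varieties of
commuting upper-triangular matrices attached to $\nu$ have at most the expected dimension.

We verify this condition for all partitions $\nu$ with at most six boxes except $(4,2)$ and its
transpose, where it fails, and for all hooks. In these cases the structure constant is a sum of
products of upper and lower hook lengths. The conjecture in general remains open.

The main tool is the closure, in a product of three Hilbert schemes of the plane, of the graph of
the disjoint union of subschemes. We degenerate this variety into the product of its attracting and
repelling sets.
\end{abstract}

\maketitle

\tableofcontents

\section*{Historical preface}

Stanley's paper \cite{St} on Jack symmetric functions ends with several conjectures on their
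products. Conjecture~8.3 asserts the positivity of the structure constants. Conjecture~8.5 predicts
that a structure constant is a product of hook lengths when the classical Littlewood--Richardson
coefficient equals $1$. Stanley proved both statements when one factor is a row or a column; this is
the Pieri rule. Knop and Sahi \cite{KS} showed that all the structure constants are polynomials with
integer coefficients, which left the question of signs.

Most of the later progress concerns coefficients given by a single product; see \cite{CJ},
\cite{Nq}. The recent state of Conjecture~8.5, including a machine-checked proof reported by
Mickler, is described in \cite{Rem}. Much less is known for higher multiplicities, where a product
formula is not available. The smallest such triple, $\mu=\nu=(2,1)$, $\lambda=(3,2,1)$, is studied
in detail in \cite{Mi} by means of sums of products of hook lengths.

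\section{Introduction}

\subsection{Overview}

Equip the algebra of symmetric functions over $\mathbb Q(\alpha)$ with the scalar product
$\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}z_\rho\alpha^{\ell(\rho)}$. Let $J_\lambda$ be
the Jack symmetric function, normalized so that the coefficient of $p_1^{|\lambda|}$ is $1$. For
partitions with $|\lambda|=|\mu|+|\nu|$ put
$$
 g^\lambda_{\mu\nu}=\langle J_\mu J_\nu,J_\lambda\rangle .
$$

\begin{conjecture}[{Stanley \cite[Conjecture 8.3]{St}}]
\label{conj}
The polynomial $g^\lambda_{\mu\nu}(\alpha)$ has nonnegative integer coefficients.
\end{conjecture}

A box with arm length $a$ and leg length $l$ has the \emph{upper hook} $\alpha(a+1)+l$ and the
\emph{lower hook} $\alpha a+l+1$. Let $N=|\lambda|$, so that the diagrams $\mu,\nu,\lambda$ have $2N$
boxes in total. Call $g^\lambda_{\mu\nu}$ \emph{hook-positive} if it is a sum, possibly empty or
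with repetitions, of products of $N$ of the $2N$ upper hooks and $N$ of the $2N$ lower hooks of these
diagrams. A hook-positive constant satisfies Conjecture~\ref{conj}.

The article contains the following results.
\begin{itemize}
\item We express every $g^\lambda_{\mu\nu}$ as the equivariant class of an irreducible variety $Z$
at a fixed point of a torus.
\item We prove that $g^\lambda_{\mu\nu}$ is hook-positive if the attracting and the repelling sets of
this point in $Z$ have dimension at most $N$.
\item We bound these dimensions by $N+e(\nu')$ and $N+e(\nu)$. The \emph{defect} $e(\nu)$ is defined
by commuting triangular matrices of size $|\nu|$ and does not depend on $\mu$ or $\lambda$.
\item We show that $e(\nu)\le0$ for every $\nu\ne(4,2)$ with $|\nu|\le6$ and for every hook, while
$e((4,2))>0$.
\end{itemize}
Together they give our main statement.

\begin{theorem}[Positivity theorem]
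\label{thm_main}
If $e(\nu)\le0$ and $e(\nu')\le0$, then $g^\lambda_{\mu\nu}$ is hook-positive for all $\mu$ and
$\lambda$. In particular, Conjecture~\ref{conj} holds for all $\mu$ and $\lambda$ in each of the
following cases:
\begin{enumerate}
\item $|\nu|\le6$ and $\nu\ne(4,2),\,(2,2,1,1)$;
\item $\nu=(a,1^b)$ is a hook.
\end{enumerate}
\end{theorem}

No assumption is made on the number of rows of $\mu$ or on the classical Littlewood--Richardson
coefficient. On the other hand, we do \emph{not} prove Conjecture~\ref{conj} for arbitrary $\nu$.

\subsection{Motivations and comments}

The equivariant class of a subvariety of a vector space is a sum of products of weights; see
\cite{Br}, \cite[Chapter 8]{MS}. This gives positivity when all the weights have one sign. In our
situation half of the weights are upper hooks and half are \emph{minus} lower hooks. Thus one has to
control the number of factors of each kind. We do it with a degeneration familiar from the study of
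flips of quotients by $\CC^*$, cf.\ \cite{Th}.

The link between Jack functions and Hilbert schemes is due to Nakajima \cite{Na2}; see also
\cite{LQW}. The idea that the disjoint union of subschemes induces the product goes back to
Grojnowski \cite{Gr}. We include a proof of the equivariant statement, using a degree argument of the
kind found in \cite{OP}. Relations between nested Hilbert schemes, commuting varieties and orbits of
Borel subgroups appear in \cite{BE}, \cite{GR}.

The condition on the defect is sufficient for positivity, and we do not claim that it is necessary.
Its failure for $(4,2)$ marks a limit of the method and is not evidence against the conjecture.

\subsection{List of main notations and theorems}

\begin{flushleft}
{\bf Notations:}

$m=|\mu|$, $n=|\nu|$, $N=m+n=|\lambda|$; $\nu'$ --- the transpose of $\nu$

$H_n$ --- Hilbert scheme of $n$ points of $\CC^2$

$I_\eta$, $\OO_\eta=\CC[x,y]/I_\eta$ --- ideal and algebra of functions of $\eta\in H_n$

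$C_\nu$ --- set of $\eta\in H_n$ such that $x$ is nilpotent of Jordan type $\nu$ on $\OO_\eta$

$\bb$, $\nn$, $B$ --- upper-triangular, strictly upper-triangular and invertible upper-triangular
$n\times n$ matrices

$\Fitt K$, $\Ann K$ --- zeroth Fitting ideal and annihilator of a module $K$

\bigskip
{\bf Key theorems:}
\end{flushleft}

\emph{Proposition \ref{prop_class}} identifies $g^\lambda_{\mu\nu}$ with an equivariant class.

\emph{Theorem \ref{thm_criterion}} is the geometric criterion for positivity.

\emph{Theorem \ref{thm_reduction}} reduces the criterion to triangular matrices.

\emph{Theorems \ref{thm_hooks} and \ref{thm_six}} estimate the defect.

\section{The variety $Z$ and its equivariant class}

\subsection{Basic definitions}

The Hilbert scheme $H_n$ is smooth and irreducible of dimension $2n$, and the Hilbert--Chow map from
$H_n$ to the symmetric power of $\CC^2$ is proper. The torus $T=(\CC^*)^2$ acts on $\CC^2$ by scaling
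the coordinates, with weights $\varepsilon_1,\varepsilon_2$, and hence acts on $H_n$. Dimensions and
cohomological degrees are complex throughout. Integrals of equivariant classes are defined by
localization. For a class with compact support this is the usual push-forward, so the integral is a
polynomial in $\varepsilon_1,\varepsilon_2$.

\begin{definition}
$Z\subset H_m\times H_n\times H_N$ is the closure of the set of triples $(\xi,\eta,\xi\sqcup\eta)$ in
which $\xi$ and $\eta$ have disjoint supports.
\end{definition}

The variety $Z$ is irreducible, $T$-stable and of dimension $2N$. For $(\xi,\eta,\zeta)\in Z$ the
cycle of $\zeta$ is the sum of the cycles of $\xi$ and $\eta$. In particular, the projection
$Z\to H_m\times H_n$ is proper.

\subsection{Facts about Hilbert schemes}
\label{sec_facts}

The facts below can be found in \cite{ES}, \cite{Na1}, \cite{Na2}, \cite{LQW}.

The fixed points of $T$ in $H_n$ are the monomial ideals. We denote by $\lambda$ the one whose
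quotient has the basis $x^{j-1}y^{i-1}$, $(i,j)\in\lambda$, and by $[\lambda]$ its class. Each box of
$\lambda$ contributes two tangent weights at this point,
\begin{equation}
\label{eq_weights}
 (a+1)\varepsilon_1-l\varepsilon_2,\qquad -a\varepsilon_1+(l+1)\varepsilon_2 .
\end{equation}
At $(\varepsilon_1,\varepsilon_2)=(\alpha,-1)$ they become the upper hook and minus the lower hook.

Let $\rho$ be a partition of $n$ and let $D$ be the origin, a coordinate axis or the whole plane.
Denote by $a_\rho(D)\in H_T^*(H_n)$ the result of applying to the vacuum Nakajima's creation
operators of orders $\rho_1,\rho_2,\dots$, each with the insertion $[D]$. Put $a_\rho=a_\rho(\{0\})$.
\begin{enumerate}
\item The classes $a_\rho(\CC^2)$ have degrees $n-\ell(\rho)$ and form a basis over
$\mathbb Q(\varepsilon_1,\varepsilon_2)$. The class $a_\rho(D)=[D]^{\ell(\rho)}a_\rho(\CC^2)$ is
supported on the set of subschemes whose support lies in $D$.
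\item If we forget the action of $T$, then $a_\rho$ is the compactly supported class of the
Hilbert--Chow fiber over a cycle with multiplicities $\rho_1,\rho_2,\dots$ at distinct points.
Moreover,
\begin{equation}
\label{eq_pairing}
 \int_{H_n}a_\rho\,a_\sigma(\CC^2)=\delta_{\rho\sigma}(-1)^{n-\ell(\rho)}z_\rho .
\end{equation}
\item At $(\varepsilon_1,\varepsilon_2)=(\alpha,-1)$ the linear map
\begin{equation}
\label{eq_iso}
 a_\rho\mapsto(-1)^{|\rho|-\ell(\rho)}p_\rho
\end{equation}
sends $[\lambda]$ to $J_\lambda$.
\end{enumerate}
By \eqref{eq_pairing}, the map \eqref{eq_iso} turns the intersection pairing on $H_n$ into
$(-1)^n\langle\cdot,\cdot\rangle$.

\subsection{Structure constants as equivariant classes}

\begin{proposition}
\label{prop_class}
At $(\varepsilon_1,\varepsilon_2)=(\alpha,-1)$ the restriction of $[Z]$ to the fixed point
$(\mu,\nu,\lambda)$ equals $(-1)^Ng^\lambda_{\mu\nu}$.
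\end{proposition}

\begin{proof}
Put $\Phi(a,b,c)=\int[Z]\cdot(a\boxtimes b\boxtimes c)$. The restriction in question is
$\Phi([\mu],[\nu],[\lambda])$. In view of \eqref{eq_iso}, it is enough to prove
\begin{equation}
\label{eq_product}
 \Phi\bigl(a_\sigma,a_\tau,a_\rho(\CC^2)\bigr)=\int_{H_N}a_{\sigma\cup\tau}\,a_\rho(\CC^2).
\end{equation}

Let $k=\ell(\sigma)+\ell(\tau)$ and $\ell=\ell(\rho)$. The rational function
$\Phi_0=\Phi(a_\sigma(\CC^2),a_\tau(\CC^2),a_\rho(\CC^2))$ is homogeneous of degree $-k-\ell$. If
$L_1$ is the $x$-axis and $L_2$ is the $y$-axis, then
$$
 \varepsilon_2^k\varepsilon_1^\ell\,\Phi_0=\Phi\bigl(a_\sigma(L_1),a_\tau(L_1),a_\rho(L_2)\bigr).
$$
The integrand on the right is supported on triples of subschemes concentrated at
$L_1\cap L_2=\{0\}$. This set is compact, so the integral is a polynomial of degree $0$, that is, a
number. By symmetry $\varepsilon_1^k\varepsilon_2^\ell\Phi_0$ is a number too. If $k\ne\ell$, this
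forces $\Phi_0=0$, and both sides of \eqref{eq_product} vanish.

If $k=\ell$, the left side of \eqref{eq_product} is a number, and we may compute it without $T$.
Since $Z\to H_m\times H_n$ is proper, it depends only on the compactly supported class
$a_\sigma\boxtimes a_\tau$. Represent this class by a product of two Hilbert--Chow fibers with
disjoint supports. Over a neighborhood of this product $Z$ is the graph of the disjoint union. The
union maps the product isomorphically onto a fiber representing $a_{\sigma\cup\tau}$, and
\eqref{eq_product} follows.
\end{proof}

\section{Positivity at a hyperbolic fixed point}

Let $\gamma(t)=(t,t^{-1})\in T$. Suppose that $M$ is a smooth quasi-projective $T$-variety and $p$
is a fixed point at which $\gamma$ has no zero weights. Write $W=T_pM=W^+\oplus W^-$ according to the
signs of the weights of $\gamma$. Let $M^+$ and $M^-$ be the sets of $z\in M$ for which
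$\gamma(t)z\to p$ as $t\to0$ and as $t\to\infty$, respectively. They are smooth, with tangent spaces
$W^+$ and $W^-$ at $p$; see \cite{BB}.

\begin{lemma}
\label{lem_degeneration}
Let $Z\subset M$ be a closed irreducible $T$-stable subvariety containing $p$, and put
$Z^\pm=Z\cap M^\pm$. Suppose that
$$
 \dim Z^++\dim Z^-\le\dim Z .
$$
Then equality holds, and $[Z]|_p$ is a nonempty sum of classes of coordinate subspaces
$L^+\oplus L^-\subset W^+\oplus W^-$ with $\dim L^\pm=\dim Z^\pm$.
\end{lemma}

\begin{proof}
Take a $T$-stable affine neighborhood $U$ of $p$ and local coordinates $u_i,v_j\in\CC[U]$ at $p$
which are eigenfunctions of $T$. Let their $\gamma$-degrees be $a_i>0$ and $-b_j<0$. After shrinking
$U$ we may assume that $\varphi=(u,v)\colon U\to W$ is \'etale and $\varphi^{-1}(0)=\{p\}$. Then the
coordinates generate the maximal ideal $\mathfrak m$ of $p$. The sets $M^\pm$ lie in $U$, and
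$\varphi$ identifies them with $W^\pm$.

Consider
$$
 \widetilde U=\{(z,u',v',s)\in U\times W\times\CC\mid u_i(z)=s^{a_i}u_i',\ v_j(z)=s^{b_j}v_j'\},
$$
with $T$ acting trivially on $s$. This variety is \'etale over $W\times\CC$. Its fiber over $s\ne0$
is $U$, and its fiber over $0$ is $W$. Let $\widetilde Z$ be the closure of $(Z\cap U)\times\CC^*$
and let $C\subset W$ be its fiber over $0$. Then $C$ contains the origin, is $T$-stable and has pure
dimension $\dim Z$. Restricting $[\widetilde Z]$ to the line $\{(p,0,0)\}\times\CC$ we get
$[Z]|_p=[C]|_0$.

We claim that, as a set,
\begin{equation}
\label{eq_inclusion}
 C\subset Z^+\times Z^- .
\end{equation}
Let $z\in M^+\setminus Z$. There is a $\gamma$-homogeneous $f\in\CC[U]$ which vanishes on $Z$ but not
at $z$. Its degree $k$ is positive, because $f(\gamma(t)z)\to f(p)=0$ as $t\to0$. Write
$f=P(u,v)+R$, where $P$ is a polynomial, $R\in\mathfrak m^{k+1}$, and both have $\gamma$-degree $k$.
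On $M^+$ the function $R$ is a polynomial in $u$ of weighted degree $k$ and of order greater than
$k$, so it vanishes there. Thus $P(u(z),0)=f(z)\ne0$.

A monomial of $P$ has weight $k+d$ in $u$ and weight $d$ in $v$ for some $d\ge0$. On $\widetilde U$
it is therefore divisible by $s^{k+2d}$, while $R$ is divisible by $s^{k+1}$. So $s^{-k}f$ is regular
on $\widetilde U$, vanishes on $\widetilde Z$, and equals $P(u',0)$ at $s=0$. Hence no point of $C$
has first component $z$. The same argument applies to the second component, and
\eqref{eq_inclusion} is proved.

The assumption on dimensions now shows that $\dim Z^++\dim Z^-=\dim Z$ and that each component of $C$
is a product of components of $Z^+$ and $Z^-$ of maximal dimension. Finally, a Gr\"obner degeneration
expresses the class of any $T$-stable subvariety of $W^\pm$ as a nonempty sum of classes of
coordinate subspaces of the same dimension \cite[Chapter 8]{MS}.
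\end{proof}

From now on $M=H_m\times H_n\times H_N$ and $p=(\mu,\nu,\lambda)$.

\begin{theorem}[Geometric criterion]
\label{thm_criterion}
If $\dim Z^+\le N$ and $\dim Z^-\le N$, then $g^\lambda_{\mu\nu}$ is hook-positive. In this case it
is nonzero if and only if $p\in Z$.
\end{theorem}

\begin{proof}
If $p\notin Z$, then $g^\lambda_{\mu\nu}=0$ by Proposition~\ref{prop_class}. Otherwise
Lemma~\ref{lem_degeneration} applies and gives $\dim Z^\pm=N$. By \eqref{eq_weights}, the weights of
$W^+$ specialize to the $2N$ upper hooks, and those of $W^-$ to the negatives of the $2N$ lower
hooks. The class of $L^+\oplus L^-$ is the product of its normal weights, so it equals $(-1)^N$ times
a product of $N$ upper and $N$ lower hooks. This sign cancels the one in
Proposition~\ref{prop_class}.
\end{proof}

\section{Reduction to triangular matrices}

\subsection{Subordinate modules and the defect}

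\begin{definition}
An $n$-dimensional $\CC[x,y]$-module $K$ is \emph{subordinate} to $\eta\in H_n$ if
$$
 \Fitt K\subset I_\eta\subset\Ann K
$$
and each element of $\CC[x,y]$ has the same characteristic polynomial on $K$ as on $\OO_\eta$.
\end{definition}

If $x,y$ act on $K$ by matrices $X,Y$, then $\Fitt K$ is generated by the $n\times n$ minors of the
matrix $(x-X\mid y-Y)$. The maximal minors of any other presentation generate the same ideal, and
Fitting ideals commute with base change.

\begin{lemma}
\label{lem_subordinate}
If $(\xi,\eta,\zeta)\in Z$, then $I_\zeta\subset I_\xi$ and $I_\xi/I_\zeta$ is subordinate to $\eta$.
\end{lemma}

\begin{proof}
On the dense subset where $\xi$ and $\eta$ are disjoint we have $I_\xi/I_\zeta\simeq\OO_\eta$, and
the assertions hold. It remains to see that they are closed conditions. This is clear for
$I_\zeta\subset I_\xi$. The kernels of $\OO_\zeta\to\OO_\xi$ then form a vector bundle on $Z$ with
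two commuting endomorphisms $X,Y$. Locally on $Z$, the characteristic polynomials and the minors of
$(x-X\mid y-Y)$ have regular coefficients, and so do suitable generators of $I_\eta$. Hence each
remaining condition is the vanishing of sections of a vector bundle.
\end{proof}

\begin{definition}
For a partition $\nu$ of $n$, let $\KK_\nu$ be the variety of triples
$(\eta,X,Y)\in C_\nu\times\nn\times\bb$ such that $XY=YX$ and the module $\CC^n$ defined by $X,Y$ is
subordinate to $\eta$. The \emph{defect} of $\nu$ is
$$
 e(\nu)=\dim\KK_\nu-\dim\bb .
$$
\end{definition}

\subsection{Dimensions of the attracting and repelling sets}

We use the following classical fact, which is the main step in the Kaplansky--Mackey proof of Ulm's
theorem \cite{Kap}. Its proof is recalled in the Appendix.

\begin{lemma}
\label{lem_ulm}
Let $x$ be a nilpotent operator on a finite-dimensional space $V$. Let $f\colon U\to U'$ be an
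isomorphism of $\CC[x]$-submodules of $V$ such that $f(U\cap x^cV)=U'\cap x^cV$ for all $c$. Then $f$
extends to an automorphism of the $\CC[x]$-module $V$.
\end{lemma}

\begin{theorem}[Reduction theorem]
\label{thm_reduction}
For all $\mu,\nu,\lambda$ we have
$$
 \dim Z^-\le N+e(\nu),\qquad \dim Z^+\le N+e(\nu').
$$
\end{theorem}

\begin{proof}
Exchanging $x$ and $y$ preserves $Z$, inverts $\gamma$ and transposes the partitions. So it suffices
to prove the first inequality.

First, we check that $M^-\subset C_\mu\times C_\nu\times C_\lambda$. The signs of the weights
\eqref{eq_weights} are the same for all subgroups $(t^k,t^{-1})$, $k\ge1$, so these subgroups have
the same repelling sets. A subscheme $\zeta$ which has a limit as $t\to\infty$ is supported on the
line $x=0$. For large $k$ its limit is the initial ideal obtained by taking the lowest power of $x$
and then the highest power of $y$. The columns of the limiting diagram thus have lengths
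$\dim(x^c\OO_\zeta/x^{c+1}\OO_\zeta)$, and so this diagram is the Jordan type of $x$.

Fix an $N$-dimensional space $V$ with a nilpotent operator $x$ of type $\lambda$. Let $E$ be the
algebra of operators commuting with $x$, and let $G$ be its group of units. Let $\mathcal A$ be the
variety of triples $(\eta,y,U)$, where $\eta\in C_\nu$, $y\in E$, and $U\subset V$ is a
$\CC[x,y]$-submodule subordinate to $\eta$.

Take $(\xi,\eta,\zeta)\in Z^-$ together with an isomorphism of $\CC[x]$-modules $\OO_\zeta\simeq V$.
Such isomorphisms form a $G$-torsor. By Lemma~\ref{lem_subordinate}, these data give a point of
$\mathcal A$ with $U=I_\xi/I_\zeta$. They can be recovered from this point and the image of $1$ in
$V$. Therefore
\begin{equation}
\label{eq_step1}
 \dim Z^-+\dim G\le\dim\mathcal A+N .
\end{equation}

We now estimate $\dim\mathcal A$. We may restrict to a stratum $\mathcal A_0$ on which the dimensions
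of the spaces $U\cap x^cV$ are constant. Let $\CC^n=F^0\supset F^1\supset\dots$ be the $B$-stable
flag with these dimensions, and let $P\subset GL_n$ be its stabilizer. Let $\mathcal A_1$ be the
variety of points of $\mathcal A_0$ equipped with a linear isomorphism $\iota\colon\CC^n\to U$ which
takes each $F^c$ onto $U\cap x^cV$. Then $\dim\mathcal A_1=\dim\mathcal A_0+\dim P$.

Transporting $x$ and $y$ by $\iota$, we map $\mathcal A_1$ to the variety $\mathcal B$ of triples
$(\eta,X,Y)$, where $\eta\in C_\nu$ and the matrices $X,Y$ commute, preserve the flag and define a
module subordinate to $\eta$. Such a pair of matrices is conjugate under $P$ to a pair in
$\nn\times\bb$. Hence
$$
 \dim\mathcal B\le\dim\KK_\nu+\dim P/B=e(\nu)+\dim P .
$$

A fiber of $\mathcal A_1\to\mathcal B$ consists of pairs $(\iota,y)$ with $x\iota=\iota X$ and
$y\iota=\iota Y$. Put $E_\iota=\{h\in E\mid h\iota=0\}$. By Lemma~\ref{lem_ulm}, all the maps $\iota$
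in the fiber belong to a single $G$-orbit, whose dimension is $\dim G-\dim E_\iota$. For a given
$\iota$ the possible operators $y$ lie in a single coset of $E_\iota$. So the fiber has dimension at
most $\dim G$. We obtain $\dim\mathcal A_0\le e(\nu)+\dim G$, and \eqref{eq_step1} completes the
proof.
\end{proof}

\section{The defect and its values}

\subsection{Values of the defect: formulations}

\begin{theorem}
\label{thm_hooks}
If $\nu$ is a hook, then $e(\nu)\le0$.
\end{theorem}

\begin{theorem}[Defect of small partitions]
\label{thm_six}
Let $|\nu|\le6$. Then $e(\nu)\le0$ if and only if $\nu\ne(4,2)$.
\end{theorem}

Theorem~\ref{thm_main} follows by combining these statements with Theorems~\ref{thm_criterion}
and~\ref{thm_reduction}. At $\alpha=1$ the constant $g^\lambda_{\mu\nu}$ is a positive multiple of
the classical Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$. Thus we also get a description
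of certain collisions of points in the plane.

\begin{corollary}
For $\nu$ as in Theorem~\ref{thm_main}, the triple of monomial subschemes $(\mu,\nu,\lambda)$ is a
limit of triples $(\xi,\eta,\xi\sqcup\eta)$ if and only if $c^\lambda_{\mu\nu}\ne0$.
\end{corollary}

\subsection{Values of the defect: proof for hooks}

\begin{lemma}
\label{lem_node}
The variety of pairs $(X,Y)\in\nn\times\bb$ with $XY=YX=0$ and $\rk Y=r$ has dimension at most
$\binom n2+r$.
\end{lemma}

\begin{proof}
Write $Y=b_1wb_2$, where $b_1,b_2\in B$ and $w$ is a partial permutation matrix with ones at the
positions $(s_k,t_k)$, $k=1,\dots,r$. Here $s_k\le t_k$, since $w\in\bb$. The tangent space
$\bb w+w\bb$ to $BwB$ is spanned by the matrix units located at a one, directly above a one, or
directly to the right of a one. Therefore
$$
 \dim BwB=r+\sum_k(s_k-1)+\sum_k(n-t_k)-\#\{(k,l)\mid s_k<s_l,\ t_k<t_l\}.
$$
The equations $XY=YX=0$ say that the rows $t_k$ and the columns $s_k$ of $b_2Xb_1\in\nn$ vanish. So
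for a fixed $Y$ the matrices $X$ form a space of dimension
$$
 \binom n2-\sum_k(n-t_k)-\sum_k(s_k-1)+\#\{(k,l)\mid t_k<s_l\}.
$$
If $t_k<s_l$, then $s_k\le t_k<s_l\le t_l$. Thus every pair counted in the second formula is counted
in the first one, and the sum of the two dimensions is at most $\binom n2+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hooks}]
Let $\nu=(a,1^b)$ and $n=a+b$. If $a=1$, then $X=0$ and $\eta$ is determined by the characteristic
polynomial of $Y$, so there is nothing to prove. Let $a\ge2$.

For $\eta\in C_\nu$ the elements $x,\dots,x^{a-1}$ form a basis of $x\OO_\eta$. Hence there is a
unique polynomial $\phi$ of degree at most $a-2$ such that $z=y-\phi(x)$ satisfies $xz=0$ in
$\OO_\eta$. We have $\OO_\eta/x\OO_\eta=\CC[z]/(P)$ with $P$ monic of degree $b+1$. From
$P(0)x=xP(z)\in x^2\OO_\eta$ we get $P(0)=0$. So $P(z)$ is an element of $x\OO_\eta$ killed by $x$.
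Comparing colengths we find
\begin{equation}
\label{eq_hook_ideal}
 I_\eta=\bigl(xz,\ x^a,\ P(z)-cx^{a-1}\bigr),\qquad c\in\CC .
\end{equation}

Let $(\eta,X,Y)\in\KK_\nu$, let $K$ be the corresponding module, and put $Y'=Y-\phi(X)\in\bb$. Then
$XY'=Y'X=0$. The characteristic polynomial of $Y'$ is $t^{a-1}P(t)$, so $Y'$ determines $P$. Thus the
triple is determined by $(\phi,c,X,Y')$.

The image of $\Fitt K$ in $\CC[x,z]/(z)=\CC[x]$ is the Fitting ideal of $K/zK$, which is generated by
$x^{n-\rk Y'}$. By \eqref{eq_hook_ideal} it lies in $(x^{a-1})$. Hence $\rk Y'\le b+1$.

Suppose that $\rk Y'=b+1$. We claim that then $(\phi,X,Y')$ determines $c$. Indeed, $\Fitt K$
contains an element which equals $x^{a-1}+zh(z)$ in the ring $\CC[x,z]/(xz,x^a)$, for some
polynomial $h$. In this ring $x$ kills the last generator in \eqref{eq_hook_ideal}. So there is a
polynomial $u$ with
$$
 x^{a-1}+zh(z)=u(z)P(z)-c\,u(0)x^{a-1}.
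$$
It follows that $u=zh/P$ and $c=-1/u(0)$, as claimed.

The polynomial $\phi$ depends on $a-1$ parameters. By Lemma~\ref{lem_node}, the part of $\KK_\nu$
with $\rk Y'=b+1$ has dimension at most $(a-1)+\binom n2+(b+1)$. The part with $\rk Y'\le b$ has
dimension at most $(a-1)+1+\binom n2+b$. Both numbers equal $\binom n2+n=\dim\bb$.
\end{proof}

\subsection{Values of the defect: proofs for small partitions}

We start with the exceptional partition.

\begin{lemma}
\label{lem_42}
We have $e((4,2))\ge1$. Moreover, $B$ has infinitely many conjugacy classes in $\nn$ of Jordan type
$(4,2)$.
\end{lemma}

\begin{proof}
Put $z=y-d_0-d_1x$. The ideals $(x^4,\ x^2z,\ z^2-axz-bx^2-cx^3)$ form a five-dimensional family in
$C_{(4,2)}$. Each algebra $\OO_\eta$ in this family is local, and the successive quotients of the
powers of its maximal ideal have dimensions $1,2,2,1$. This filtration therefore has a
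two-dimensional family of refinements to a complete flag of ideals. Choosing $\eta$, such a flag and
a basis adapted to it, we get a point $(\eta,X,Y)\in\KK_{(4,2)}$. Bases which give the same matrices
differ by a unit of $\OO_\eta$. So the resulting family has dimension at least
$5+2+\dim\bb-6=\dim\bb+1$.

In this family $X$ has type $(4,2)$, and $\eta$ is determined by $(X,Y)$. On the other hand, the
commuting pairs $(X,Y)\in\nn\times\bb$ with $X$ in one conjugacy class form a variety of dimension
$\dim\bb$. This proves the second assertion.
\end{proof}

We use three known facts about the conjugation action of $B$ on $\nn$.
\begin{enumerate}
\item[(B1)] For $n\le5$ there are finitely many orbits. For $n=6$ all but finitely many orbits belong
to a single irreducible one-parameter family \cite{BH}; see also \cite{Kas}.
\item[(B2)] If $X^2=0$ and $\rk X=r$, then $X$ is conjugate to a sum of $r$ matrix units with $2r$
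distinct indices \cite{Me}.
\item[(B3)] The intersection of $\nn$ with a nilpotent orbit of $GL_n$ has half the dimension of the
orbit \cite{Sp}.
\end{enumerate}
By Lemma~\ref{lem_42}, the generic member of the family in (B1) has type $(4,2)$. Consequently,
\emph{for $n\le6$ there are finitely many orbits with $X^3=0$.}

For $X\in\nn$ let $A_X$ be its centralizer in $\bb$. Let $s(X)$ be the codimension of $A_X\cap\nn$ in
$A_X$, that is, the dimension of the space of diagonals of the matrices in $A_X$.

\begin{lemma}
\label{lem_s}
Let $r=\rk X$. We always have $s(X)\ge1$. If $X^2=0$, then $s(X)\ge n-r$. If $r\ge1$, then
$s(X)\ge n-2r+1$.
\end{lemma}

\begin{proof}
The first bound comes from the identity matrix, and the second one from (B2). For the third, write
$X=b_1wb_2$ as in Lemma~\ref{lem_node}. There are at least $n-2r$ indices $t$ for which both the row
$t$ and the column $t$ of $w$ vanish. For such $t$ the matrix $b_2^{-1}E_{tt}b_1^{-1}\in\bb$ is
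killed by $X$ on both sides, and its only nonzero diagonal entry is at $t$. Since $r\ge1$, these
diagonals together with the diagonal of the identity are linearly independent.
\end{proof}

Let $\KK^0_\nu\subset\KK_\nu$ be the part on which $\eta$ is supported at the origin. On this part
$Y\in\nn$. Put $e_0(\nu)=\dim\KK_\nu^0+1-\dim\bb$.

\begin{lemma}
\label{lem_local}
We have $e_0(\nu)\le e(\nu)\le\max\sum_je_0(\nu^j)$, where the maximum is over all ways to distribute
the parts of $\nu$ among nonempty partitions $\nu^1,\dots,\nu^k$.
\end{lemma}

\begin{proof}
Translations in $y$ embed $\KK^0_\nu\times\CC$ into $\KK_\nu$, which gives the first inequality. For
the second, conjugate $(X,Y)$ by $B$ so that the semisimple part of $Y$ becomes diagonal. Suppose
that it has $k$ distinct eigenvalues. Its centralizer in $\bb$ is a direct sum of $k$ algebras
$\bb_j$ of triangular matrices, and it contains $X$ and $Y$. The corresponding summands of the module
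are subordinate to the connected components of $\eta$. If these components have types $\nu^j$, then
the stratum under consideration has dimension at most
$\dim\bb-\sum_j\dim\bb_j+k+\sum_j\dim\KK^0_{\nu^j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_six}]
By Theorem~\ref{thm_hooks} and Lemmas~\ref{lem_42} and~\ref{lem_local}, it remains to prove
\begin{equation}
\label{eq_goal}
 \dim\KK^0_\nu\le\dim\bb-1
\end{equation}
when $\nu$ has two columns or is one of $(3,2)$, $(3,2,1)$, $(3,3)$. In all these cases
$x^3\in I_\eta$. Hence $X^3=0$, and we may consider one $B$-orbit of $X$ at a time.

Let $f(X)$ be the maximum, over $Y\in A_X\cap\nn$, of the dimension of the set of $\eta$ with
$(\eta,X,Y)\in\KK^0_\nu$. The part of $\KK_\nu^0$ lying over the orbit of $X$ has dimension at most
$\dim\bb-s(X)+f(X)$. Thus it satisfies \eqref{eq_goal} whenever
\begin{equation}
\label{eq_fs}
 f(X)<s(X).
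\end{equation}
We verify \eqref{eq_fs}, using Lemma~\ref{lem_s}, in all cases but one, which we treat separately at
the end.

We need a smaller presentation of the module $K$ defined by $X,Y$. Let $X$ have Jordan blocks of
sizes $\kappa_1,\dots,\kappa_d$, where $d=n-\rk X$. Then $Y$ is given by a $d\times d$ matrix
$\widetilde Y$ over $\CC[x]$, and $K$ is the cokernel of
\begin{equation}
\label{eq_presentation}
 \bigl(\operatorname{diag}(x^{\kappa_1},\dots,x^{\kappa_d})\ \big|\ y-\widetilde Y\bigr).
\end{equation}
So $I_\eta$ contains $F=\det(y-\widetilde Y)$. This polynomial is monic of degree $d$ in $y$ and is
congruent to $y^d$ modulo $x$. In particular, $d\ge\ell(\nu)$.

\smallskip
\emph{Two columns, $\nu=(2^k,1^c)$.} Here
$$
 I_\eta=\bigl(x^2,\ xy^k,\ y^{k+c}-xh(y)\bigr),\qquad \deg h<k ,
$$
and $X^2=0$. If $X=0$, then $f(X)\le k<n=s(X)$. Let $X\ne0$. Two admissible polynomials satisfy
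$X(h_1-h_2)(Y)=0$. As $Y$ is nilpotent, this forces $h_1(0)=h_2(0)$. Hence
$f(X)\le k-1<n/2\le s(X)$.

\smallskip
\emph{The partition $(3,2)$.} The algebra $\OO_\eta$ has the basis $1,y,x,xy,x^2$, and
$$
 I_\eta=(x^3,\ x^2y,\ y^2-ax-bxy-cx^2).
$$
Thus $Y^2=aX+bXY+cX^2$. If $X=0$, then $f(X)\le3<5=s(X)$. If $X\ne0$, this relation determines $a$.
So for $X\ne0$, $X^2=0$ we get $f(X)\le2<3\le s(X)$. If $X^2\ne0$, then $b$ determines $c$, and the
rank of $X$ is $2$ or $3$. For rank $2$ we have $f(X)\le1<2\le s(X)$. For rank $3$ the polynomial $F$
is quadratic and expresses $y^2$ in the above basis. It determines $\eta$, so $f(X)\le0$.

\smallskip
\emph{The partition $(3,2,1)$.} Now the basis is $1,y,y^2,x,xy,x^2$. Since $y$ is nilpotent, $x^2y=0$
and $xy^2$ is a multiple of $x^2$. Then $xy^3=0$, and therefore
$$
 I_\eta=(x^3,\ x^2y,\ xy^2-ax^2,\ y^3-bxy-cx^2).
$$
If $X^2\ne0$, then $a$ is determined by $X$ and $Y$. We have $\rk X\le3$, because $d\ge3$.

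Let $\rk X\le2$. If $X^2=0$, then $f(X)\le3<4\le s(X)$. Otherwise $f(X)\le2<3\le s(X)$.

Let $\rk X=3$. Then $F$ is cubic, and it determines $b$ and $c$ in terms of $a$. If $X^2=0$, then
$f(X)\le1<3\le s(X)$. Otherwise $f(X)\le0$.

\smallskip
\emph{The partition $(3,3)$.} The algebra $\OO_\eta$ is free over $\CC[x]/(x^3)$ with the basis
$1,y$. Thus $I_\eta=(x^3,q)$, where
$$
 q=y^2+(a_1x+a_2x^2)y+b_1x+b_2x^2 .
$$
If $X=0$, then $f(X)\le4<6=s(X)$. Let $X\ne0$. Then the relation $q(X,Y)=0$ determines $b_1$. If
moreover $X^2\ne0$, it determines $b_2$ in terms of $a_1,a_2$. So for $\rk X\le2$ we have either
$X^2=0$ and $f(X)\le3<4\le s(X)$, or $X^2\ne0$ and $f(X)\le2<3\le s(X)$.

If $X$ has type $(3,3)$, then $F$ is quadratic and $q\equiv F$ modulo $x^3$, so $f(X)\le0$.

If $X$ has type $(2,2,2)$, then $F\equiv q\cdot(y+c_1x+c_2x^2)$ modulo $x^3$ for some $c_1,c_2$. The
coefficients of $xy^2$ and $x^2y$ in $F$ are $a_1+c_1$ and $b_2+a_1c_1$. Thus $a_1$ determines $b_2$,
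and $f(X)\le2<3\le s(X)$.

\smallskip
In the remaining case $\nu=(3,3)$ and $X$ has type $(3,2,1)$. Here we prove the bound
$\dim\bb-1=20$ directly.

If $b_1\ne0$, then $x$ is a polynomial in $y$ in $\OO_\eta$, so $X$ is determined by $\eta$ and $Y$.
This part has dimension at most $4+\dim\nn=19$.

Let $b_1=0$. Choose generators of the Jordan blocks of $X$ of sizes $3,2,1$. The nilpotent operators
commuting with $X$ form an $11$-dimensional space, given by
$$
 \widetilde Y=\begin{pmatrix}
  \sigma x+\sigma'x^2 & i_1x+i_1'x^2 & wx^2\\
  p_1+p_1'x & \tau x & i_2x\\
  u & p_2 & 0
 \end{pmatrix}.
$$
The three rows are read modulo $x^3$, $x^2$ and $x$. Take the minor of \eqref{eq_presentation} formed
by the column $(0,0,x)$ and the first two columns of $y-\widetilde Y$. Modulo $x^3$ it equals
$$
 x\bigl(y^2-(\sigma+\tau)xy-p_1i_1x\bigr).
$$
It lies in $I_\eta$, so it is congruent to $xq$. Hence $a_1=-(\sigma+\tau)$ and $p_1i_1=-b_1=0$.
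With these values, the entries $(1,2)$ and $(2,1)$ of $q(x,\widetilde Y)$ are $wp_2x^2$ and $ui_2x$.
Thus
$$
 p_1i_1=wp_2=ui_2=0 .
$$
These equations involve disjoint pairs of variables, so they leave at most $8$ parameters for $Y$.
Given $X$ and $Y$, the coefficient $a_1$ is fixed and $a_2$ determines $b_2$, which leaves at most
one parameter for $\eta$. Finally, the orbit of type $(3,2,1)$ has dimension $22$, so by (B3) there
are $11$ parameters for $X$. The total is at most $11+8+1=20$.
\end{proof}

\section{Appendix: extension of isomorphisms}

\begin{proof}[Proof of Lemma \ref{lem_ulm}]
The \emph{height} $h(v)$ of $v\in V$ is the largest $c$ with $v\in x^cV$, and $h(0)=\infty$. The map
$f$ preserves heights. It is enough to extend it, with this property, to a larger submodule when
$U\ne V$.

Choose $w\notin U$ with $xw\in U$. Changing $w$ by an element of $U$, first make $c=h(w)$ as large as
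possible, and then make $h(xw)$ as large as possible. Thus $w\notin U+x^{c+1}V$. We look for
$$
 w'\in x^cV\setminus(U'+x^{c+1}V)\quad\text{with}\quad xw'=f(xw).
$$
Given such $w'$, the rule $w\mapsto w'$ is the required extension. Indeed, for $t\ne0$ and $u\in U$
both $tw+u$ and $tw'+f(u)$ have height $\min(c,h(u))$.

Suppose that $h(xw)=c+1$. Take any $w'\in x^cV$ with $xw'=f(xw)$. If $w'+f(u)\in x^{c+1}V$ for some
$u\in U$, then $h(w+u)=c$ and $h(x(w+u))\ge c+2$. This contradicts the choice of $w$, so $w'$ is
suitable.

Suppose that $h(xw)\ge c+2$. Put $S=(\ker x\cap x^cV)/(\ker x\cap x^{c+1}V)$. For $v\in x^cV$ with
$xv\in x^{c+2}V$, choose $z\in x^{c+1}V$ with $xz=xv$, and let $\psi(v)$ be the class of $v-z$ in
$S$. This defines a linear map $\psi$ with kernel $x^{c+1}V$. Let $S_U$ and $S_{U'}$ be the images of
the parts of $U$ and $U'$ on which $\psi$ is defined. Their dimensions are equal, because $f$
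preserves heights. Since $\psi(w)\notin S_U$, we have $S_{U'}\ne S$. So there is
$z_0\in\ker x\cap x^cV$ outside $U'+x^{c+1}V$. Choose $z'\in x^{c+1}V$ with $xz'=f(xw)$ and put
$w'=z_0+z'$.
\end{proof}

\end{document}
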